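\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Density of wave fronts]
{Connecting trajectories and density of wave fronts in convex billiards and on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The wave front of a point becomes dense if it meets any given open set at all
sufficiently large times. We show that this holds for all points outside a single chord
in any convex planar billiard table without corners, for all points of a generic convex
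body of any dimension, and for all points of any Riemannian two-torus. This proves the
conjecture of Kang and Knill on generic tables, their conjecture on arbitrary convex
tables when there are no corners, and the two-dimensional case of their conjecture on tori.
\end{abstract}

\maketitle

\section{Introduction: The problem and the main results} \label{intro}

Let $M$ be either a closed Riemannian manifold or a convex body in $\R^d$, $d\ge2$,
with $C^1$ boundary. A {\em trajectory} is a unit speed geodesic in the first case.
In the second case it is a unit speed billiard path with finitely many reflections,
all of them transversal. The {\em wave front} $W_t(P)$ is the set of endpoints of the
trajectories of length $t$ that start at $P\in M$.

\begin{defin} \label{dense_def}
The wave front of $P$ {\em becomes dense} if for every nonempty open set $U\subset M$
there is a time $\tau$ such that $W_t(P)\cap U\ne\emptyset$ for all $t>\tau$.
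\end{defin}

In the language of optics, after a single flash at $P$ every region is eventually lit
without interruption. The illumination problem, by contrast, concerns the union of all
the fronts; see, e.g., \cite{CG}. We will study a sharper property, which refers to pairs
of points. Let $\LL(P,Q)$ be the set of lengths of the trajectories from $P$ to $Q$.

\begin{defin} \label{asym_def}
A set $\LL\subset\R$ is {\em asymptotically dense} if $\dist(t,\LL)\to0$ as $t\to+\infty$.
\end{defin}

A trajectory from $P$ to $Q$ with length in $[t,t+\ep]$ is within $\ep$ of $Q$ at time $t$.
Hence the front of $P$ becomes dense as soon as $\LL(P,Q)$ is asymptotically dense
for a dense set of points $Q$.

Large spheres are known to equidistribute on flat tori and on hyperbolic manifolds
\cite{Ran,EM}. The proofs rest on harmonic analysis or on mixing, and neither is available
for a general convex table or a general metric on a torus. For the disc and for integrable
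surfaces the growth of the length of the front was studied in \cite{CV,C}.
Definition~\ref{dense_def} is due to Kang and Knill \cite{KK}. They treated the flat torus,
the flat Klein bottle, the square table and the surface of the cube, and they proposed the
following conjectures, among others. We keep their numbering.

\smallskip
\noindent{\em Conjecture 2.} For any smooth metric on the torus $T^d$, $d\ge2$, all wave
fronts become dense.

\noindent{\em Conjecture 3.} In a generic convex table all wave fronts become dense.

\noindent{\em Conjecture 4.} Every convex table has a point whose wave front becomes dense.
\smallskip

\noindent They note that they know no proof even for an off-center point of the disc.

\medskip

Our results are the following. By a {\em diameter} of a convex body we mean a chord of
maximal length.

\medskip

\noindent 1. In a convex planar table with $C^1$ boundary the wave front of $P$ becomes
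dense unless, possibly, $P$ lies on every diameter. This gives a strong form of
Conjecture~4 for all tables without corners. See Theorem~\ref{planar_thm}.

\noindent 2. In a Baire generic convex body of any dimension $d\ge2$ all wave fronts become
dense. This holds in the Hausdorff topology, and also in the $C^\ell$ topology on positively
curved bodies, $2\le\ell\le\infty$. The case $d=2$ is Conjecture~3.
See Theorem~\ref{generic_thm}.

\noindent 3. Conjecture~2 holds for $d=2$. For $d\ge3$ it holds in a neighborhood of the
flat metrics. See Theorems~\ref{torus_thm} and~\ref{kam_thm}.

\medskip

We do not settle Conjecture~4 for tables with corners, nor Conjecture~2 for arbitrary
metrics in dimension $d\ge3$.

The proofs are variational. From Aubry--Mather theory \cite{Ba1,MF} we take the maximal
orbits and the crossing lemma. The functions $w_\om$ below are Busemann functions, or weak
KAM solutions \cite{Fa}. Their uniqueness for irrational rotation numbers goes back to
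Bangert \cite{Ba2}, and similar results on surfaces of higher genus are in \cite{Sch}.
We need uniqueness only for almost every rotation number, and we include a short proof.
The gluing of orbits by constrained minimization in Section~\ref{generic} follows the method
of Mather \cite{Ma} and Rabinowitz \cite{Rab}.

Section~\ref{prelim} contains two elementary lemmas. In Section~\ref{planar} we prove
Theorem~\ref{planar_thm} and illustrate it with the disc and the ellipse.
Section~\ref{generic}, which is independent of Section~\ref{planar}, is devoted to generic
bodies. Tori are the subject of Section~\ref{tori}.

\section{Preliminaries} \label{prelim}

\subsection{A criterion for asymptotic density}

\begin{lem} \label{crit_lem}
Let $\LL\subset\R$, and let $t_n\to+\infty$ be a sequence with bounded differences
$t_{n+1}-t_n$. Suppose that $\dist(t_n+\beta,\LL)\to0$ for every $\beta$ in a dense set
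$G\subset\R$. Then $\LL$ is asymptotically dense.
\end{lem}

\begin{proof}
Let $R$ bound the differences. Given $\ep>0$, choose a finite set $G_0\subset G$ whose
$\ep$-neighborhood contains $[0,R]$. Every large $t$ lies in an interval $[t_n,t_n+R]$,
and $n\to\infty$ with $t$. Thus $t$ is within $\ep$ of some $t_n+\beta$, $\beta\in G_0$.
Hence $\limsup\dist(t,\LL)\le\ep$.
\end{proof}

\subsection{Polygons of locally maximal length}
Throughout the paper $\Om$ is a compact convex set with nonempty interior, and $D$ is the
length of its diameters.

\begin{lem} \label{polygon_lem}
Let $\Om\subset\R^d$ have $C^1$ boundary. Let $p_0,\dots,p_n$ be a polygon in $\Om$ of
length greater than $D$, with $p_1,\dots,p_{n-1}\in\partial\Om$. Suppose that no small
displacement of one of $p_1,\dots,p_{n-1}$ along $\partial\Om$ increases the length.
Then the polygon is a trajectory.
\end{lem}

\begin{proof}
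Suppose that some edge has length zero. Then some $p_i$, $0<i<n$, is the common end of a
zero edge and a nonzero edge. Move $p_i$ along a curve in $\partial\Om$. The zero edge
grows at unit rate, and for one of the two directions of motion the other edge does not
shrink to first order. This contradicts the hypothesis.

Thus the length is differentiable in each $p_i$, and the vanishing of the derivative is the
law of reflection. If an edge is tangent to $\partial\Om$ at $p_i$, then the other edge at
$p_i$ continues it. Both lie in a supporting hyperplane, so they are tangent at their other
ends as well. By induction the polygon is a segment traversed once. This is impossible, since
its length exceeds $D$.
\end{proof}

\section{Convex planar tables} \label{planar}

In this section $\Om\subset\R^2$ has $C^1$ boundary. The boundary may contain segments.

\subsection{Maximal configurations} \label{max_sub}
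We scale the perimeter to $1$, and let $\ga:\R\to\partial\Om$ be an arclength
parametrization. A {\em chord} is a pair $(s,s')$ with $s\le s'\le s+1$. Its length is
$h(s,s')=|\ga(s)-\ga(s')|$. The chord is {\em proper} if the segment $[\ga(s),\ga(s')]$
meets the interior of $\Om$. A proper chord satisfies $s<s'<s+1$ and is transversal to
$\partial\Om$ at both ends. Thus $|\partial_1h|,|\partial_2h|<1$ at such a chord.

A {\em configuration} is a sequence $(s_i)$ in which every pair $(s_i,s_{i+1})$ is a chord.
For $0\le s'-s\le n$ let $H_n(s,s')$ be the maximum of $\sum h(s_i,s_{i+1})$ over the
configurations $s=s_0,\dots,s_n=s'$. A configuration is {\em maximal} if all of its finite
pieces realize this maximum. The function $H_n$ is continuous, so limits of maximal
configurations are maximal. The substitutions $s_i\mapsto s_i+1$ and $s_i\mapsto s_{n-i}+i$ give
\begin{equation} \label{sym_eq}
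H_n(s,s')=H_n(s+1,s'+1)=H_n(s',s+n).
\end{equation}
Comparison with equally spaced points gives
\begin{equation} \label{low_eq}
H_n(s,s+n\rho)\ge n\,\min_\sigma h(\sigma,\sigma+\rho),
\end{equation}
and the minimum is a positive continuous function of $\rho\in(0,1)$.

We use the following form of the Aubry--Mather theorem \cite{Ba1,MF}: for every $\rho\in(0,1)$
there is a maximal configuration $(x_i)_{i\in\Z}$ such that
\begin{equation} \label{am_eq}
|x_i-x_0-i\rho|\le1\quad\text{for all }i.
\end{equation}
This is classical for smooth tables of positive curvature. It extends to our tables by
approximation, since the functions $h$ then converge uniformly. The next lemma is also
standard for smooth, strictly convex tables. We prove it in our generality.

\begin{lem} \label{max_lem}
1. A maximal configuration with a proper chord is a trajectory, and all of its chords are
proper. A maximal configuration with $1\le s_n-s_0\le n-1$ has a proper chord.

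\noindent 2. Let $x_0,\dots,x_n$ and $y_0,\dots,y_n$ be maximal, with proper chords. Suppose that
$x_0\le y_0$ and $x_n\le y_n$, and that one of these inequalities is strict.
Then $x_i\le y_i$ for all $i$.

\noindent 3. Let $s_0,\dots,s_n$ be maximal, with $1\le s_n-s_0\le n-1$, and set
$\rho=(s_n-s_0)/n$. Then $|s_i-s_0-i\rho|\le3$ for all $i$.
\end{lem}

\begin{proof}
1. Let $s_i$ be the common vertex of two chords, one of them proper. If the other has length
zero, then $s_i$ can be moved in one direction. The zero chord then grows at rate $1$, while the
proper chord changes at a smaller rate. This contradicts maximality. Hence $s_i$ can be moved
in both directions. The law of reflection follows, and the other chord is proper too.
Induction gives the first claim.

Suppose that no chord is proper. Since $\partial\Om$ is $C^1$, its maximal segments are
pairwise disjoint. Therefore all vertices lie in one set $\ga([a,b])$, which is a segment or a
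point, and $b-a<1/2$. Write $s_i=\sigma_i+k_i$ with $\sigma_i\in[a,b]$, $k_i\in\Z$. Each step is of
one of two types:
\[
k_{i+1}=k_i,\ \sigma_{i+1}\ge\sigma_i\qquad\text{or}\qquad
k_{i+1}=k_i+1,\ \sigma_{i+1}\le\sigma_i .
\]
If $1\le s_n-s_0\le n-1$, then both types occur, so the type changes at some vertex $s_i$.
If it changes from the first to the second, we increase $s_i$; otherwise we decrease it.
The result is still a configuration, and both adjacent chords grow at rate $1$. This contradicts
maximality.

2. The sequences $x'=\min(x,y)$ and $y'=\max(x,y)$ are configurations with the endpoints of $x$
and $y$ respectively. If $(x_i-y_i)(x_{i+1}-y_{i+1})\ge0$, then at step $i$ the pair $x',y'$ has the
same two chords as the pair $x,y$. Otherwise the chords of $x,y$ are opposite sides of a
nondegenerate convex quadrilateral, and those of $x',y'$ are its diagonals, whose total
length is greater. By maximality the second case does not occur, and $x'$ is maximal.
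At the end where the inequality is strict, $x'$ and $x$ share a chord. By claim~1, $x'=x$.

3. Take $(x_i)$ as in \eqref{am_eq}. By claim~1 its chords are proper. Adding an integer, we
arrange that $s_0+1<x_0\le s_0+2$. Then $s_n<x_n$, and claim~2 gives
$s_i\le x_i\le s_0+i\rho+3$. The lower bound is obtained in the same way.
\end{proof}

\subsection{Density away from a diameter: Outline of the proof}
We denote by $X(\Om)$ the intersection of all diameters of $\Om$. It is a chord if
the diameter is unique, and contains at most one point otherwise.

\begin{thm} \label{planar_thm}
Let $\Om$ be a convex planar table with $C^1$ boundary, and let $P,Q\in\Om\setminus X(\Om)$.
Then $\LL(P,Q)$ is asymptotically dense. In particular, the wave front of every point of
$\Om\setminus X(\Om)$ becomes dense.
\end{thm}

The mechanism is easy to see in the disc, where $H_n(s,s')=\frac n\pi\sin\frac{\pi(s'-s)}n$.
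Consider the trajectories from $P$ to $Q$ with about $n$ reflections and $m$ turns, where
$m/n$ is close to a number $\om$. Each is tangent to a concentric circle, which is small if $\om$ is
near $1/2$. Such trajectories exist because $P$ and $Q$ lie outside this circle. Changing $n$ and $m$ by
bounded amounts changes the length by an element of a group $\al\Z+c\Z$, up to a small
error. For most $\om$ this group is dense, and Lemma~\ref{crit_lem} applies.

A general table has no such caustics, and two difficulties arise. First, there is no formula for
$H_n$. We replace it by a limit function $w_\om$; see Proposition~\ref{busemann_prop}.
Second, the longest polygons from $P$ to $Q$ run along diameters, and their lengths
approach a single arithmetic progression. So we need {\em local} maxima with a prescribed number of
turns, and we must keep their first and last vertices from sliding around the boundary.
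Lemma~\ref{peak_lem} does this, and it is the only place where we use that $P,Q\notin X(\Om)$.

\subsection{Rays and Busemann functions} \label{buse_sub}
Let $\om\in(0,1)$. An {\em $\om$-ray} from $s$ is a maximal configuration $(s_i)_{i\ge0}$ with
$s_0=s$ and $|s_i-s-i\om|\le3$. By Lemma~\ref{max_lem} it is a trajectory, so it is determined
by $s_0$ and $s_1$. We call $\om$ {\em regular} if for almost every $s$ there is at most one
$\om$-ray from $s$.

Almost every $\om$ is regular. Indeed, fix $s$. If $(s_i)$ is an $\om$-ray and $(s_i')$ is an
$\om'$-ray from $s$, with $\om<\om'$, then $s_1\le s_1'$ by Lemma~\ref{max_lem}.
Two distinct $\om$-rays from $s$ determine an open interval between their second points, and
these intervals are disjoint for different $\om$. So only countably many $\om$ admit two rays
from $s$. The set of pairs $(\om,s)$ that admit two rays is $\sigma$-compact, and Fubini's
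theorem applies.

\begin{prop} \label{busemann_prop}
Let $\om$ be regular. There are a $1$-Lipschitz function $w=w_\om$ on $\R$, with $w(0)=0$, and
numbers $\al=\al_\om$, $c=c_\om$ with the following properties.

\noindent 1. We have $w(s+1)=w(s)+c$.

\noindent 2. Every chord satisfies
\begin{equation} \label{sub_eq}
h(s,s')+w(s')-\al\le w(s).
\end{equation}
From every $s$ there is an $\om$-ray along which equality holds.

\noindent 3. Let $j\in\Z$. If $n\to\infty$ and $m/n\to\om$, where $m\in\R$, then
\[
H_{n+j}(s,m)-H_n(0,m)\to w(s)+j\al
\]
locally uniformly in $s$.
\end{prop}

\begin{proof}
Where $1<m-s<n-1$, the function $H_n(\cdot,m)$ is $1$-Lipschitz. Indeed, it is continuous, and
moving the first vertex of a maximal configuration gives, near each point, a $1$-Lipschitz
function that touches it from below. For bounded $s$ and large $n$ we have
\[
H_{n+1}(s,m)=\max_{s\le s'\le s+1}\big(h(s,s')+H_n(s',m)\big),
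\]
so that $|H_{n+1}(s,m)-H_n(s,m)|\le2$. Hence every sequence of pairs $(n,m)$ as in claim~3 has
a subsequence along which $H_{n+j}(\cdot,m)-H_n(0,m)$ converges, for all $j$, to a $1$-Lipschitz
function $v_j$. The limits satisfy
\begin{equation} \label{rec_eq}
v_j(s)=\max_{s\le s'\le s+1}\big(h(s,s')+v_{j-1}(s')\big).
\end{equation}
By Lemma~\ref{max_lem}, the configurations that realize $H_{n+j}(s,m)$ subconverge to an
$\om$-ray $(s_i)$ from $s$. It satisfies $v_{j-i}(s_i)=h(s_i,s_{i+1})+v_{j-i-1}(s_{i+1})$.
In particular, $v_j-h(\cdot,s_1)$ has a local minimum at $s$. Thus
$v_j'(s)=\partial_1h(s,s_1)$ wherever $v_j$ is differentiable.

Since $\om$ is regular, for almost every $s$ the right hand side depends only on $\om$ and on
$s$ modulo $1$. Therefore $v_j=w+v_j(0)$, where $w$ depends neither on $j$ nor on the
subsequence, and $w'$ is periodic. This gives claim~1. We have $v_0(0)=0$, and by \eqref{rec_eq}
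\[
v_j(0)-v_{j-1}(0)=\max_{0\le s'\le1}\big(h(0,s')+w(s')\big).
\]
Call this number $\al$. Then $v_j=w+j\al$, and claim~2 follows. Since the limit is independent of
the subsequence, so does claim~3.
\end{proof}

A configuration is {\em calibrated} by $w$ if equality holds in \eqref{sub_eq} for all of its
chords. Summing \eqref{sub_eq}, we see that calibrated configurations are maximal. Since
$w(s)-cs$ is bounded, the mean length of the chords of a calibrated $\om$-ray is $\al-c\om$.
In view of \eqref{low_eq},
\begin{equation} \label{mean_eq}
0<\al-c\om\le D.
\end{equation}

\subsection{Proof of density}
We say that a continuous function has a {\em peak} on a compact interval if its maximum over
this interval is not attained at either endpoint. The theorem rests on the two lemmas below,
whose proofs follow that of the theorem.

\begin{lem} \label{irr_lem}
For all but countably many regular $\om$ the group $\al_\om\Z+c_\om\Z$ is dense in $\R$.
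\end{lem}

\begin{lem} \label{peak_lem}
Let $P\in\Om\setminus X(\Om)$. For every regular $\om\ne1/2$ sufficiently close to $1/2$ the
function $s\mapsto|P-\ga(s)|+w_\om(s)$ has a peak on some interval.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{planar_thm}]
By the lemmas we can choose $\om$ with the following properties. Both $\om$ and $1-\om$ are regular.
The group $\al\Z+c\Z$, where $\al=\al_\om$ and $c=c_\om$, is dense. The functions
\[
F_P(s)=|P-\ga(s)|+w_\om(s),\qquad F_Q(s)=|Q-\ga(s)|+w_{1-\om}(s)
\]
have peaks on intervals $I$ and $J$ respectively. Set $C=\max_IF_P+\max_JF_Q$.

Let $n\to\infty$ and $m/n\to\om$, with $m\in\Z$. On $I\times J$ consider
\[
\Phi_{n,m}(s,s')=|P-\ga(s)|+H_n(s,m+s')+|\ga(s')-Q|.
\]
By \eqref{sym_eq}, $H_n(0,m+s')=H_n(s',n-m)$. Therefore
\begin{align*}
H_n(s,m+s')-H_n(0,m)={}&\big[H_n(s,m+s')-H_n(0,m+s')\big]\\
&+\big[H_n(s',n-m)-H_n(0,n-m)\big].
\end{align*}
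By Proposition~\ref{busemann_prop}, the brackets converge to $w_\om(s)$ and $w_{1-\om}(s')$.
Hence $\Phi_{n,m}-H_n(0,m)\to F_P(s)+F_Q(s')$ uniformly on $I\times J$. It follows that for large $n$
the maximum of $\Phi_{n,m}$ is attained at an interior point $(s,s')$, and that it equals
$H_n(0,m)+C+o(1)$.

Let $s_0,\dots,s_n$ realize $H_n(s,m+s')$. Its chords are proper, so every nearby sequence is a
configuration with $s_0\in I$ and $s_n\in m+J$. Thus the polygon $P,\ga(s_0),\dots,\ga(s_n),Q$ has
locally maximal length. By \eqref{low_eq} this length tends to infinity, and by
Lemma~\ref{polygon_lem} the polygon is a trajectory. We have shown that
\begin{equation} \label{near_eq}
\dist\big(H_n(0,m)+C,\ \LL(P,Q)\big)\to0.
\end{equation}

Set $m_n=\lfloor n\om\rfloor$ and $t_n=H_n(0,m_n)+C$. For $j,k\in\Z$
Proposition~\ref{busemann_prop} gives
\[
H_{n+j}(0,m_n-k)+C=H_{n+j}(k,m_n)+C=t_n+j\al+kc+o(1).
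\]
In particular, the differences $t_{n+1}-t_n$ are bounded. By \eqref{near_eq},
Lemma~\ref{crit_lem} applies with $G=\al\Z+c\Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{irr_lem}]
By \eqref{mean_eq} the vector $(\al_\om,c_\om)$ is nonzero. If the group is not dense, this vector is a
positive multiple of an integer vector. So it suffices to show that its direction determines $\om$.

Let $w,\al,c$ and $\tilde w,\tilde\al,\tilde c$ correspond to $\om$ and $\tilde\om$, and let
$(\tilde\al,\tilde c)=\lambda(\al,c)$ with $\lambda>0$. Sum the inequality \eqref{sub_eq} for
$\tilde w$ along an $\om$-ray calibrated by $w$. We obtain
$\al-c\om\le\tilde\al-\tilde c\om=\lambda(\al-c\om)$, so $\lambda\ge1$. By symmetry, $\lambda=1$.

Now $w-\tilde w$ is periodic. Let $s_0$ be a point where it is maximal, and let $(s_i)$ be an
$\om$-ray from $s_0$ calibrated by $w$. By \eqref{sub_eq}, $w-\tilde w$ does not decrease along this
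ray. Hence it is constant there, and $\tilde w$ calibrates the ray as well. Continue the chord
$(s_0,s_1)$ by an $\tilde\om$-ray from $s_1$ calibrated by $\tilde w$. The result is calibrated,
hence maximal, hence a trajectory. It therefore coincides with $(s_i)$, and $\tilde\om=\om$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{peak_lem}]
Let $\ga(z),\ga(z')$, where $z<z'<z+1$, be the ends of a diameter that misses $P$.
Apply \eqref{sub_eq} to the chords $(z,z')$ and $(z',z+1)$. The two differences between the right and
the left hand sides are nonnegative, and their sum is $2\al-c-2D$. By \eqref{mean_eq},
\[
0\le2\al-c-2D\le c\,(2\om-1)\le|2\om-1|,
\]
where we used $|c|\le1$. Consequently
\begin{equation} \label{slack_eq}
c\,(2\om-1)\ge0,\qquad w(z)\le D+w(z')-\al+|2\om-1|.
\end{equation}

Set $a(s)=|P-\ga(s)|$ and $F=a+w$. The diameter is normal to $\partial\Om$ at both ends, and
$\ga'(z')=-\ga'(z)$. Hence
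\[
a(z)a'(z)=\langle\ga(z)-P,\ga'(z)\rangle=-a(z')a'(z').
\]
This number is nonzero, since $P$ is not on the diameter. The two ends play symmetric roles,
so we may prescribe the sign of $a'(z)$.

Let $\om>1/2$, and take $a'(z)<0$. Since $\partial_1h(z,z')=0$, there is a point $s<z$, close to $z$ and
independent of $\om$, such that
\[
\eta=a(s)+h(s,z')-a(z)-D>0.
\]
By \eqref{sub_eq} for the chord $(s,z')$ and by \eqref{slack_eq}, we have
$F(s)-F(z)\ge\eta-|2\om-1|$. This is positive for $\om$ near $1/2$. Moreover $c\ge0$, so
$F(z-1)=F(z)-c\le F(z)$. Thus $F$ has a peak on $[z-1,z]$.

For $\om<1/2$ we take $a'(z)>0$ and $s>z$. Now $c\le0$, and the same argument gives a peak on
$[z,z+1]$.
\end{proof}

\subsection{Example: The disc and the ellipse}
For the disc, $X(\Om)$ is the center, whose front returns to it periodically. By
Theorem~\ref{planar_thm} the front of every other point becomes dense. This answers the question
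about the circular pond in \cite{KK}.

For a noncircular ellipse, $X(\Om)$ is the major axis. The front of a focus shrinks to a focus
at all times that are multiples of $D$, so it does not become dense. Thus some exception is
necessary in Theorem~\ref{planar_thm} also when the diameter is unique.

\section{Generic convex bodies} \label{generic}

Let $d\ge2$. We denote by $\K^0$ the space of all convex bodies in $\R^d$ with the Hausdorff
metric. For $2\le\ell\le\infty$ let $\K^\ell$ be the space of bodies with $C^\ell$ boundary of positive
curvature. Support functions identify it with an open subset of $C^\ell(S^{d-1})$. All of these
are Baire spaces.

\begin{thm} \label{generic_thm}
Let $\ell=0$ or $2\le\ell\le\infty$. For $\Om$ in a residual subset of $\K^\ell$, the boundary of $\Om$ is
$C^1$ and $\LL(P,Q)$ is asymptotically dense for all $P,Q\in\Om$. In particular, all wave fronts in
$\Om$ become dense.
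\end{thm}

Rotation numbers are of no use here. We will construct trajectories that bounce along the diameter
and occasionally lose one beat. Each such event shortens the trajectory by almost exactly the same
amount $\ka$, and generically $\ka/D$ is irrational.

\subsection{Switches}
Let $\U\subset\K^0$ be the set of bodies with exactly one diameter. For $\Om\in\U$ we denote its
ends by $A_0,A_1$, and read the index of $A_i$ modulo $2$. The {\em deficit} of a finite or infinite
sequence of points $p_i\in\Om$ is
\[
\sum_i\big(D-|p_i-p_{i+1}|\big).
\]
The terms are nonnegative, and only the diameter has deficit zero. Hence, if an infinite sequence
has finite deficit, then at each infinite end $p_i-A_{i+j}\to0$ for some $j\in\Z/2$. We call $j$ the
{\em phase} of this end.

\begin{defin}
A {\em switch} is a sequence $(p_i)_{i\in\Z}$ of finite deficit whose two ends have different phases.
Let $\ka=\ka(\Om)$ be the infimum of the deficits of switches. A switch of deficit $\ka$ is
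{\em minimal}. The set $V(\Om)$ consists of $A_0$, $A_1$ and the vertices of all minimal switches.
\end{defin}

Replacing one passage along the diameter by a broken line $A_0,p,A_1$, with $p$ off the diameter,
we see that $\ka<D$. The function $p\mapsto|p-q|+|p-q'|$ is convex and is not constant on any open
set. So it has no local maximum in the interior of $\Om$. Therefore $V(\Om)\subset\partial\Om$.

\begin{lem} \label{compact_lem}
Minimal switches exist, and $\ka$ is continuous on $\U$. If $\Om_k\to\Om$ in $\U$ and points
$q_k\in V(\Om_k)$ converge to $q$, then $q\in V(\Om)$.
\end{lem}

\begin{proof}
Let $\Om_k\to\Om$ in $\U$. The diameters converge as well. Take a switch in $\Om$, and replace its
distant vertices by the nearby ends of the diameter. This changes the deficit as little as we please.
Approximating the finitely many remaining vertices in $\Om_k$, we obtain
$\limsup\ka(\Om_k)\le\ka(\Om)$.

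Let $\sigma_k$ be a switch in $\Om_k$ of deficit at most $\ka(\Om_k)+1/k$. Choose $\delta>0$ so that,
for large $k$, every edge in $\Om_k$ of deficit at most $\delta$ has one end within $D/4$ of $A_0$ and the
other within $D/4$ of $A_1$. Such an edge of $\sigma_k$ has a well defined phase, and two consecutive
ones have the same phase. The number of the other edges is bounded. After passing to a subsequence,
they form finitely many clusters of bounded extent, whose mutual distances in $\Z$ tend to infinity.

The phase changes across at least one cluster. We put the origin of $\Z$ in this cluster and pass to a
pointwise limit $\sigma$. It is a switch in $\Om$, of deficit at most $\liminf\ka(\Om_k)$ along the
subsequence. Since this applies to any subsequence, $\ka(\Om_k)\to\ka(\Om)$, and $\sigma$ is minimal.
The constant sequence $\Om_k=\Om$ gives the existence.

Finally, let $q\ne A_0,A_1$. For large $k$ we take for $\sigma_k$ a minimal switch through $q_k$. The deficits of
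the edges at $q_k$ are bounded away from zero. If the index of $q_k$ were unbounded, these edges would
contribute in addition to the deficit of $\sigma$, contrary to $\ka(\Om_k)\to\ka(\Om)$. Hence $q$ is a
vertex of $\sigma$.
\end{proof}

We say that $\Om\in\U$ has a {\em barrier} if there is $r\in(0,D/4)$ such that no point of $V(\Om)$ is at
distance $r$ from $A_0$ or from $A_1$.

\subsection{Proof of generic density}
Theorem~\ref{generic_thm} is a consequence of the next two propositions.

\begin{prop} \label{glue_prop}
Let $\Om\in\U$ have $C^1$ boundary and a barrier, and let $P,Q\in\Om$. There is a constant $C$ such that
for every integer $k\ge0$
\[
\dist\big(2nD+C-2k\ka,\ \LL(P,Q)\big)\to0\quad\text{as }n\to\infty.
\]
\end{prop}

\begin{prop} \label{baire_prop}
Let $\ell=0$ or $2\le\ell\le\infty$. The bodies that have $C^1$ boundary, a unique diameter, a barrier, and an
irrational ratio $\ka/D$ form a residual subset of $\K^\ell$.
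\end{prop}

\begin{proof}[Proof of Theorem~\ref{generic_thm}]
If $\ka/D$ is irrational, then the set $G=\{2jD-2k\ka:\,j\in\Z,\,k\ge0\}$ is dense in $\R$.
We apply Lemma~\ref{crit_lem} with $t_n=2nD+C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{glue_prop}]
Let $B_i$ be the closed ball of radius $r$ about $A_i$, and let $S=\partial B_0\cup\partial B_1$.
There is $\theta>0$ such that every edge in $\Om$ with an end on $S$ has deficit at least $\theta$.

Let $E(P)$ be the infimum of the deficits of infinite sequences $P=p_0,p_1,\dots$, and let $E_N(P)$ be the
corresponding minimum for sequences with $N$ edges. By compactness and Fatou's lemma,
$E(P)$ is attained and $E_N(P)\to E(P)$. Choose minimizing sequences for $P$ and for $Q$, and let
$a$ and $b$ be their phases. Choose also a minimal switch $(x_i)$ with phase $0$ at $-\infty$.
Fix $N$ so large that the following holds. In these three sequences every vertex with $|i|\ge N$ lies in
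the ball given by the phase of that end, and
\begin{equation} \label{tail_eq}
E_N(P)>E(P)-\theta,\qquad E_N(Q)>E(Q)-\theta.
\end{equation}

Let $n\to\infty$ with $n\equiv a+b \pmod 2$. Choose indices $0=n_0<n_1<\dots<n_{2k+1}=n$ such that
$n_{j+1}-n_j\to\infty$, and $n_j\equiv a+j-1\pmod 2$ for $1\le j\le2k$. We minimize the deficit over the compact set of
polygons $P=p_0,\dots,p_n=Q$ in $\Om$ that satisfy
\begin{equation} \label{constr_eq}
p_i\in B_{i+a+j}\quad\text{for }\ n_j+N\le i\le n_{j+1}-N,\quad0\le j\le2k.
\end{equation}
One such polygon follows the sequence for $P$ near $i=0$, the switch $(x_{i-n_j})$ near $i=n_j$, and the
reversed sequence for $Q$ near $i=n$. We change from each piece to the next halfway between the indices $n_j$.
By the choice of parities the phases match, and the joining edges have deficit $o(1)$.
Hence the minimum is at most $E+o(1)$, where
\[
E=E(P)+E(Q)+2k\ka.
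\]

Consider any sequence of minimizers with $n\to\infty$. After passing to a subsequence, they converge pointwise
when viewed from each of the indices $n_j$. The limits are a sequence starting at $P$, a sequence starting at $Q$,
and, by \eqref{constr_eq}, $2k$ switches. Their deficits add up to at least $E$. Comparing with the upper bound,
we conclude that the minimum tends to $E$ and that every limit minimizes the deficit in its class.
Moreover, an edge whose distance from all the $n_j$ tends to infinity has deficit tending to zero.

We claim that for large $n$ none of the vertices constrained by \eqref{constr_eq} lies on $S$. Suppose the opposite.
The edges at such a vertex have deficit at least $\theta$. So, along a subsequence, the vertex stays at a fixed
distance from some $n_j$. If $1\le j\le2k$, then a minimal switch has a vertex on $S$, contrary to the choice of $r$.
If $j=0$, then a minimizing sequence for $P$ has a vertex on $S$ with index at least $N$. Its deficit is at least
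$E_N(P)+\theta$, contrary to \eqref{tail_eq}. The case $j=2k+1$ is the same.

Thus for large $n$ the minimizer has locally maximal length among all polygons in $\Om$ with $n$ edges from $P$ to $Q$.
In particular, $p_1,\dots,p_{n-1}\in\partial\Om$. By Lemma~\ref{polygon_lem} it is a trajectory. Its length is
$nD-E(P)-E(Q)-2k\ka+o(1)$, and the parity of $n$ does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{baire_prop}]
The bodies that have two diameters at Hausdorff distance at least $1/k$ from each other form a closed set.
Hence $\U$ is a $G_\delta$. By Lemma~\ref{compact_lem}, having a barrier is an open condition in $\U$.
So is the condition $\ka/D\ne q$, for each rational $q$. We have to show that $\U$ and these open conditions
are dense.

Let $\ell\ge2$ and $\Om\in\K^\ell$. For any closed set $K\subset\partial\Om$ there are bodies $\Om'\in\K^\ell$,
arbitrarily close to $\Om$, such that
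\[
\Om'\subset\Om,\qquad\Om'\cap\partial\Om=K.
\]
To obtain them, subtract from the support function of $\Om$ a small, smooth function $f\ge0$ that vanishes exactly at
the outer normals of the points of $K$. At these normals $df=0$ as well, so the points of $K$ stay on the
boundary. All other points of $\partial\Om$ are cut off.

Take for $K$ the two ends of a diameter. This is then the only diameter of $\Om'$, so $\U$ is dense.

Now let $\Om\in\U$ and $A_0,A_1\in K$. Then $\Om'$ has the same diameter as $\Om$, and every switch of $\Om'$ is a
switch of $\Om$ with the same deficit. Hence $\ka(\Om')\ge\ka(\Om)$. In case of equality
\[
V(\Om')\subset\Om'\cap V(\Om)\subset K.
\]
For $K=\{A_0,A_1\}$ equality is impossible: a switch with vertices in $K$ has an edge of length zero, and so
its deficit is at least $D>\ka$. Thus an arbitrarily small perturbation changes $\ka/D$, and each condition
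$\ka/D\ne q$ is dense. Next, let $K$ consist of $A_0$, $A_1$ and the vertices of one minimal switch. This set is closed and
countable. Now equality holds, so $V(\Om')$ is countable, and $\Om'$ has a barrier.

This proves the claim for $\ell\ge2$. Since $\K^\infty$ is dense in $\K^0$, the same conditions are dense in $\K^0$.
It remains to recall that the bodies with $C^1$ boundary are residual in $\K^0$ \cite{Kl}.
\end{proof}

\section{Riemannian tori} \label{tori}

We lift a smooth metric on $T^d=\R^d/\Z^d$ to $\R^d$, and denote the resulting distance by $\dist$.
We use the same letters for points of $T^d$ and their lifts. The set $\LL(P,Q)$ contains all the numbers
$\dist(P+k,Q+m)$, where $k,m\in\Z^d$.

\subsection{Arbitrary metrics in dimension two}
The argument runs parallel to Section~\ref{planar}. It is shorter, since the homotopy class keeps the
endpoints in place.

\begin{thm} \label{torus_thm}
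For every smooth Riemannian metric on the two-torus or on the Klein bottle, all sets $\LL(P,Q)$ are
asymptotically dense. In particular, all wave fronts become dense.
\end{thm}

\begin{proof}
Passing to a double covering, we may assume that the surface is a torus. By Hedlund's theorem \cite{He,Ba1} there
is $R$ such that every minimal geodesic segment in $\R^2$ lies in the euclidean $R$-neighborhood of the straight
segment with the same ends. For a unit vector $\xi$, a {\em $\xi$-ray} from $p$ is a minimal geodesic ray from $p$ contained in
the closed $R$-neighborhood of the half-line $p+\R_+\xi$.

Distinct minimal rays from $p$ meet only at $p$. Hence two $\xi$-rays from $p$ bound a region that lies in the
$R$-neighborhood of this half-line. The directions at $p$ that point into the region form an open arc, and any minimal ray
starting in this arc is a $\xi$-ray. It follows that the arcs for different $\xi$ are disjoint, so there are only
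countably many of them. As in section~\ref{buse_sub}, almost every $\xi$ is {\em regular}: for almost every $p$ there is
at most one $\xi$-ray from $p$.

Let $\xi$ be regular, and let $z_n\to\infty$ with $z_n/|z_n|\to\xi$. Let $u$ be a limit of a subsequence of the functions
$\dist(z_n,\cdot)-\dist(z_n,0)$. It is $1$-Lipschitz. The minimal segments from $p$ to $z_n$ subconverge to a $\xi$-ray
along which $u$ decreases at unit rate; we call such a ray calibrated. If $u$ is differentiable at $p$, then
$-\nabla u(p)$ is the initial velocity of this ray. Thus $\nabla u$ is determined by $\xi$ almost everywhere, and it is
periodic. So the whole sequence converges to a function $u_\xi$, and
\[
u_\xi(p+m)=u_\xi(p)+c_\xi(m),\qquad m\in\Z^2,
\]
for a linear form $c_\xi$. This form is nonzero, since $u_\xi$ is unbounded.

Suppose that $c_\eta=\lambda c_\xi$, where $\xi,\eta$ are regular and $\lambda>0$. Then $u_\eta-\lambda u_\xi$ is bounded.
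Following a calibrated $\xi$-ray, we get $\lambda\le1$. By symmetry, $\lambda=1$. Start a calibrated $\xi$-ray at a maximum
point of the periodic function $u_\eta-u_\xi$. This function cannot decrease along the ray, so $u_\eta$ also decreases
there at unit rate. An initial piece of the ray, followed by a calibrated $\eta$-ray, is therefore minimal and has no corner.
Hence $\eta=\xi$.

Consequently $c_\xi(\Z^2)$ is dense in $\R$ for all but countably many regular $\xi$. Fix such a $\xi$, let $k_n\in\Z^2$ be a
point nearest to $n\xi$, and set $t_n=\dist(P+k_n,Q)$. Then
\[
\dist(P+k_n,Q+m)=t_n+c_\xi(m)+o(1),
\]
and Lemma~\ref{crit_lem} applies.
\end{proof}

\subsection{Almost flat metrics in higher dimensions}
For $d\ge3$ minimal geodesics may exist in only finitely many directions \cite{He}, and the preceding proof breaks down.
Near a flat metric we can use invariant tori instead.

\begin{thm} \label{kam_thm}
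Let $d\ge2$. Every flat metric on $T^d$ has a $C^\infty$ neighborhood in which all sets $\LL(P,Q)$ are asymptotically
dense. In particular, all wave fronts of these metrics become dense.
\end{thm}

\begin{proof}
The Hamiltonian of a flat metric is integrable and nondegenerate. By the KAM theorem \cite{Po}, the geodesic flow of a nearby
metric has smooth invariant Lagrangian graphs in $T^*T^d$ on which it is smoothly conjugate to linear flows. The conjugacies
are homotopic to the identity, and the frequency vectors form a set of positive measure. Rescaling to unit speed, we obtain
uncountably many vectors $\om$ with the following data. There are a smooth function $b$ on $\R^d$, a linear form $c$, and a
diffeomorphism $\Psi$ of $\R^d$ commuting with $\Z^d$, such that
\[
|\nabla b|=1,\qquad b(p+m)=b(p)+c(m)\ \ (m\in\Z^d),\qquad D\Psi\cdot\om=\nabla b\circ\Psi.
\]
If two of the forms $c$ are positively proportional, then they are equal, as in the proof of Theorem~\ref{torus_thm}.
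The difference of the corresponding functions $b$ is then periodic and has a critical point. So the two graphs share an
orbit, and their frequencies coincide. We can therefore choose $\om$ so that $c(\Z^d)$ is dense.

Let $P=\Psi(x)$ and $Q=\Psi(y)$. Let $k_n\in\Z^d$ be a point nearest to $n\om$, and fix $m\in\Z^d$. The path
\[
t\mapsto\Psi\Big(x+\frac tn\,(y+k_n+m-x)\Big),\qquad0\le t\le n,
\]
joins $P$ to $Q+k_n+m$. Its velocity is $v=\nabla b+O(1/n)$, so $|v|-\langle v,\nabla b\rangle=O(1/n^2)$.
Thus its length exceeds the increment of $b$ by $O(1/n)$. No path is shorter than this increment, whence
\[
\dist(P,Q+k_n+m)=t_n+c(m)+O(1/n),
\]
where $t_n=b(Q+k_n)-b(P)=n+O(1)$. Lemma~\ref{crit_lem} completes the proof.
\end{proof}

\end{document}
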